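\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\II}{\operatorname{II}}
\newcommand{\Grit}{\operatorname{Grit}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sg}{\mathsf g}
\newcommand{\rst}{\mathsf r,\mathsf s,\mathsf t}

\begin{document}

\title{On some rings of orthogonal modular forms over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55, 11F50, 11F33, 14J28}
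\keywords{Orthogonal modular forms, integral Fourier coefficients, Jacobi forms, root systems, K3 surfaces}

\begin{abstract}
For 25 root systems, Wang and Williams proved that the complex algebra of orthogonal modular forms is free, by lifting the generators of the algebra of Weyl invariant weak Jacobi forms. We show that for 20 of them the lifts can be chosen to give an isomorphism between the two rings over $\ZZ$. For the other five this is possible precisely after inverting $2$. In all 25 cases the algebra of modular forms over a subring of $\CC$ is free if and only if $6$ is invertible in that ring.
\end{abstract}

\maketitle

\section{Introduction}

A ring of modular forms with integral Fourier coefficients is usually much more complicated than its complexification. Siegel modular forms of genus two and even weight form a polynomial algebra in four variables over $\CC$, whereas Igusa's generators over $\ZZ$ reach weight $48$ \cite{Igu79}. The difference lies entirely at the primes $2$ and $3$.

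Wang and Williams \cite{WW20} gave a uniform construction of 25 free algebras of orthogonal modular forms, the first of which is the Siegel case. Wang \cite{Wan21} then showed that, together with the case of $E_8$, these are all the free algebras for groups containing the discriminant kernel of a lattice that splits two hyperbolic planes. There is an extension to meromorphic forms \cite{WW21}, and a general finiteness theorem \cite{LW26}. These results concern complex coefficients. In this paper we determine over which rings the theorem of \cite{WW20} holds, including the primes $2$ and $3$.

\subsection{Orthogonal modular forms}
Let $R$ be one of the root systems
\[
A_n\ (1\le n\le7),\quad B_n\ (2\le n\le4),\quad C_n\ (3\le n\le8),\quad D_n\ (4\le n\le8),\quad G_2,\ F_4,\ E_6,\ E_7.
\]
We write $r$ for its rank and $L$ for its root lattice, rescaled by $2$ if it is odd. The group $\Gamma_R$ is generated by the Weyl group $W(R)$ and the discriminant kernel $\widetilde{\mathrm O}^+(\II_{2,2}\oplus L(-1))$. A modular form for $\Gamma_R$ has an expansion
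\begin{equation}\label{eq:FJ}
F=\sum_{n,m\ge0}\ \sum_{\ell\in L^\vee,\ (\ell,\ell)\le 2nm}f(n,\ell,m)q^n\zeta^\ell\xi^m,\qquad f(n,\ell,m)=f(m,\ell,n).
\end{equation}
For a subring $S\subset\CC$, let $M_*(\Gamma_R,S)$ be the graded algebra of forms with all $f(n,\ell,m)\in S$. Let $J_R(S)$ be the bigraded algebra of $W(R)$-invariant weak Jacobi forms for $L$ with Fourier coefficients in $S$. The \emph{total weight} of a Jacobi form of weight $k$ and index $m$ is $k+12m$.

\begin{definition}
A \emph{lift over $S$} is a homomorphism of $S$-algebras $\Lambda\colon J_R(S)\to M_*(\Gamma_R,S)$ which sends every $\phi$ of weight $k$ and index $m$ to a form of weight $k+12m$ with
\[
\Lambda\phi=\Delta^m\phi\cdot\xi^m+O(\xi^{m+1}).
\]
\end{definition}

A lift is automatically an isomorphism. Indeed, by the symmetry in \eqref{eq:FJ}, the leading term of a nonzero $F\in M_k(\Gamma_R,S)$ is $\Delta^m\phi\,\xi^m$ with $\phi\in J_R(S)$. We subtract $\Lambda\phi$ and repeat; only finitely many indices occur in total weight $k$.

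\subsection{Main results}
The algebra $J_R(\CC)$ is free by Wirthm\"uller's theorem \cite{Wir92}. The main theorem of \cite{WW20}, in the form proved there, says that a lift over $\CC$ exists. Our main result is the following.

\begin{theorem}\label{th:main}
Let $R$ be one of the 25 root systems above.
\begin{enumerate}
\item If $R\notin\{C_6,C_7,C_8,D_7,D_8\}$, there is a lift over $\ZZ$. In particular
\[
M_*(\Gamma_R,\ZZ)\cong J_R(\ZZ).
\]
\item If $R\in\{C_6,C_7,C_8,D_7,D_8\}$, there is a lift over $S$ if and only if $2\in S^\times$.
\end{enumerate}
\end{theorem}

Thus in 20 cases integral modular forms and integral Jacobi forms have the same generators and relations. These rings are not free, and we can say exactly when they become so.

\begin{theorem}\label{th:free}
For each of the 25 root systems, $M_*(\Gamma_R,S)$ is a free $S$-algebra if and only if $6\in S^\times$. In that case it has generators of weights $4$, $6$ and $12m_j-k_j$, with $(k_j,m_j)$ as in \eqref{eq:table}.
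\end{theorem}

We outline the proof. For the classical types, Jacobi forms are invariants of a Weierstrass cubic together with some functions on it. It suffices to lift the finitely many coefficients of these data, which we do with corrected additive lifts. For the remaining types we prove a rigidity lemma: a rational lift is integral once it is integral on a transcendence basis modulo each prime. Such a basis comes from Borcherds products, by way of a K3 surface defined over a ring of integral Fourier series.

There is earlier work in rank at most two. For $A_1$, the two rings in Theorem \ref{th:main} were determined separately by Igusa \cite{Igu79} and by Gritsenko and Wang \cite{GW18}. Kikuta \cite{Kik19,Kik26} treated rings of integral symmetric Hermitian modular forms over $\QQ(i)$, which belong to the case $B_2$. Kikuta and Nagaoka \cite{KN11} studied the Gaussian and Eisenstein fields at primes $p\ge5$.

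The paper is organized as follows. In \S\ref{sec:Jacobi} we describe the integral Jacobi forms of classical type. In \S\ref{sec:criteria} we give two criteria for integrality. The K3 surface is constructed in \S\ref{sec:K3}. Both theorems are proved in \S\ref{sec:cases}.

\section{Weyl invariant Jacobi forms and Weierstrass equations}\label{sec:Jacobi}

By \cite{Wir92}, $J_R(\CC)$ is freely generated by $E_4$, $E_6$ and $r+1$ forms of weight $-k_j$ and index $m_j$, where the pairs $(k_j,m_j)$ are as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|l}
A_n&(0,1),\ (s,1)\text{ for }2\le s\le n+1\\
B_n&(2s,1)\text{ for }0\le s\le n\\
C_n&(0,1),(2,1),(4,1),\ (2s,2)\text{ for }3\le s\le n\\
D_n&(0,1),(2,1),(4,1),(n,1),\ (2s,2)\text{ for }3\le s\le n-1\\
G_2&(0,1),(2,1),(6,2)\\
F_4&(0,1),(2,1),(6,2),(8,2),(12,3)\\
E_6&(0,1),(2,1),(5,1),(6,2),(8,2),(9,2),(12,3)\\
E_7&(0,1),(2,1),(6,2),(8,2),(10,2),(12,3),(14,3),(18,4)
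\end{array}
\end{equation}
The additive lift \cite{Gri94} of an invariant holomorphic Jacobi form $\phi=\sum c(n,\ell)q^n\zeta^\ell$ of weight $k\ge4$ and index $1$ is the modular form
\begin{equation}\label{eq:Grit}
\Grit(\phi)=-\frac{B_k}{2k}c(0,0)+\sum_{d\ge1}d^{k-1}\sum_{(n,m)\ne(0,0)}\sum_\ell c(nm,\ell)\,(q^n\zeta^\ell\xi^m)^d.
\end{equation}

Spaces of weak Jacobi forms have bases with integral coefficients, by the theta decomposition and \cite{McG03}. The same holds for $M_k(\Gamma_R,\CC)$, because its elements are polynomials in additive lifts \cite[\S5]{WW20}. Hence rational forms have bounded denominators, and both algebras over $S$ are obtained from those over $\ZZ$ by extension of scalars. We abbreviate $J=J_R(\QQ)$ and $M=M_*(\Gamma_R,\QQ)$.

\subsection{The Tate curve}
We use the standard formulas of \cite{Del75}. The Tate curve $y^2+xy=x^3+a_4(q)x+a_6(q)$ is parametrized by $\rho=e^{2\pi iw}$, with
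\[
x=\rho/(1-\rho)^2+O(q),\qquad y=\rho^2/(1-\rho)^3+O(q).
\]
Apply the general substitution $x\mapsto x+\mathsf r$, $y\mapsto y+\mathsf sx+\mathsf t$. The new equation has coefficients in $\ZZ[\rst][[q]]$, the first three being
\begin{equation}\label{eq:gauge}
a_1=1+2\mathsf s,\qquad a_2=3\mathsf r-\mathsf s-\mathsf s^2,\qquad a_3=\mathsf r+2\mathsf t.
\end{equation}
With $b_2=a_1^2+4a_2$, the functions
\begin{equation}\label{eq:XY}
X=x+b_2/12,\qquad Y=y+(a_1x+a_3)/2
\end{equation}
are constant multiples of $\wp(w)$ and $\wp'(w)$.

Put $\widehat J=J[a_1,a_2,a_3]$ and $\widehat M=M[a_1,a_2,a_3]$, where $a_i$ is now an indeterminate of weight $i$ and index $0$. We call a homogeneous element \emph{$S$-integral} if its Fourier coefficients lie in $S[\rst]$ after the substitution \eqref{eq:gauge}. The equations $c_4=E_4$ and $c_6=-E_6$ define $\ZZ$-integral elements $a_4,a_6\in\widehat J$. The discriminant of $(a_1,\dots,a_6)$ is $\Delta$.

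\subsection{The classical types}
For $s=0,2,3,\dots$ let $x_s$ be $x^{s/2}$ or $x^{(s-3)/2}y$, according to the parity of $s$, and define $X_s$ in the same way. Let
\[
\theta(w)=(\rho^{1/2}-\rho^{-1/2})\prod_{n\ge1}(1-q^n\rho)(1-q^n\rho^{-1})(1-q^n)^{-2}.
\]
The generating functions below for types $A$ and $B$ are those of \cite{Ber99}. For type $D$, compare \cite{AG19}.

\emph{Type $A_{n-1}$.} For $z_1+\dots+z_n=0$ we expand the elliptic function
\[
P=\theta(w)^{-n}\prod_i\theta(w-z_i)=\sum_{s\le n}\phi_sX_s=\sum_{s\le n}p_sx_s.
\]
Then $\phi_s\in J$ and $p_s\in\widehat J$ have weight $-s$ and index $1$. The $p_s$ are $\ZZ$-integral, because $P$ and $x_s=\pm(\rho-1)^{-s}+\cdots$ have integral expansions in $\rho-1$.

\emph{Type $B_n$.} At the point $(z_1,-z_1,\dots,z_n,-z_n)$ the function $P$ becomes
\[
g=\prod_i\theta(z_i)^2\,(X(z_i)-X)=\sum_sg_sX^s=\sum_s\hat g_sx^s.
\]

\emph{Types $C_n$ and $D_n$.} For the lattice $D_n$ the $g_s$ have index $2$, and $g_n=\pm\psi^2$ with $\psi=\prod\theta(z_i)$. Let
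\[
h=\sum_{s\le2}h_sX^s=\sum_{s\le2}\hat h_sx^s
\]
be the polynomial whose values at the three points of order two are $\prod_i\vartheta_a(z_i)/\vartheta_a(0)$, where $\vartheta_a$ is the corresponding even theta function. The modular group permutes points and values compatibly, so $h_s$ has weight $-2s$ and index $1$.

On the Tate curve the three points have $x=-\frac14+O(q)$ and $x=\pm2q^{1/2}+O(q)$. All the data have coefficients in $\ZZ[\frac12]$, and the last two points and values are exchanged by $q^{1/2}\mapsto-q^{1/2}$. Newton's interpolation formula shows that the $h_s$ are weak Jacobi forms and that the $\hat h_s$ are $\ZZ[\frac12]$-integral. The classical formula for $\wp-e_a$ gives $h^2=g$ at the three points.

We define
\[
\begin{array}{lll}
A_{n-1}:&S=\ZZ,&\cP=S[a_1,\dots,a_6][p_0,p_2,\dots,p_n],\\
B_n:&S=\ZZ,&\cP=S[a_1,\dots,a_6][\hat g_0,\dots,\hat g_n],\\
C_n:&S=\ZZ[\frac12],&\cP=S[a_1,\dots,a_6][\hat h_0,\hat h_1,\hat h_2,\hat g_3,\dots,\hat g_n].
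\end{array}
\]
For $D_n$ we take the data of $C_n$, with $\psi$ in place of $\hat g_n$.

\begin{proposition}\label{prop:Jacobi}
We have $\widehat J=\cP\otimes\QQ$. If $\chi\in\widehat J$ is bihomogeneous and its coefficients of $q^0,\dots,q^{N-1}$ are $S$-integral, then $\chi\in\cP+\Delta^N\widehat J$. In particular $J_R(S)=J\cap\cP$.
\end{proposition}

\begin{proof}
Let $\pi_0,\dots,\pi_r$ be the generators of positive index, and let $p\notin S^\times$ be a prime. We claim that the $q^0$-terms of the monomials $\pi^c$ of a fixed index are linearly independent over $\FF_p[\rst]$. The parameters $\rst$ act on the $\pi_j$ by a unipotent linear change, so we may set them equal to zero.

In type $A$ the $q^0$-term of $P$ is $\prod(\rho-\zeta_i)/(\rho-1)^n$. So $1$ and the elementary symmetric functions of the $\zeta_i$ are integral combinations of the $q^0$-terms of the $p_s$. In type $B$ the $q^0$-term of $g$ is $\prod(1-(\zeta_i-2+\zeta_i^{-1})x)$. In types $C$ and $D$ we have $h^2\equiv g$ modulo the monic $2$-division polynomial, so $\cP$ contains $\hat g_0,\dots,\hat g_n$. In each case the $r+1$ terms, graded by index, generate an algebra of transcendence degree $r+1$. This proves the claim. It follows that the generators of $\cP$ are algebraically independent, and \eqref{eq:table} gives $\widehat J=\cP\otimes\QQ$.

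Now let $N=1$, and write $\chi=\sum f_c\pi^c$ with homogeneous $f_c\in\QQ[a_1,\dots,a_6]$. By the claim, each $f_c$ has an $S$-integral $q^0$-term. A homogeneous polynomial over $\FF_p$ with zero $q^0$-term vanishes on all nodal Weierstrass cubics. It is therefore divisible by $\Delta$, which is irreducible in every characteristic. Thus, in each weight, the map $S[a_1,\dots,a_6]/(\Delta)\to S[\rst]$ is injective modulo every prime. Hence $f_c\in S[a_1,\dots,a_6]+(\Delta)$.

The general case follows by dividing by $\Delta$ and repeating. For large $N$ the remainder vanishes, since the weights in a fixed index are bounded below.
\end{proof}

\section{Two criteria for integrality}\label{sec:criteria}

The first criterion concerns the classical types. The symmetry in \eqref{eq:FJ} was used in a similar way for Siegel modular forms in \cite{GW18}.

\begin{lemma}\label{lem:step}
Let $F=\sum F_m\xi^m\in\widehat M$ have weight $k$, and suppose that $F_0,\dots,F_{m-1}$ are $S$-integral. Then $F_m\in\cP+\Delta^m\chi$ for some $\chi\in\widehat J$ of index $m$ and total weight $k$. If the coefficient of $q^m\xi^m$ is also $S$-integral, we can take $\chi\in\Delta\widehat J$.
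\end{lemma}

\begin{proof}
By the symmetry, the coefficients of $q^0,\dots,q^{m-1}$ in $F_m$ are $S$-integral. Apply Proposition \ref{prop:Jacobi}.
\end{proof}

The second criterion applies to every $R$. We call a set of bihomogeneous elements of $J_R(\ZZ)$ \emph{full} if, for every prime $p$, it contains $r+3$ elements that are algebraically independent in $J_R(\ZZ)/p$. It is enough to check the independence on the lowest terms in $q$ modulo $p$, with two extra variables recording weight and index.

\begin{lemma}\label{lem:rigid}
Let $\Lambda$ be a lift over $\QQ$ which sends a full set into $M_*(\Gamma_R,\ZZ)$. Then $\Lambda$ restricts to a lift over $\ZZ$.
\end{lemma}

\begin{proof}
Fix $p$, and choose $\chi_1,\dots,\chi_{r+3}$ in the set, of indices $n_i$, that are independent modulo $p$. Let $\phi\in J_R(\ZZ)$ be bihomogeneous of index $m$. There is a bihomogeneous relation $H(\chi_1,\dots,\chi_{r+3},\phi)=0$ with coprime integer coefficients. The series $\xi^{-n_i}\Lambda\chi_i$ and $\xi^{-m}\Lambda\phi=\sum f_j\xi^j$ satisfy the same relation.

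Suppose that $\Lambda\phi$ is not $p$-integral. Let $v_p(f_j)$ be the least valuation of a coefficient of $f_j$. The denominators are bounded, so $t=\max_{j\ge1}(-v_p(f_j)/j)$ exists, and it is positive. Replace $\xi$ by $p^t\xi$ and reduce modulo a prime above $p$. Then $\xi^{-n_i}\Lambda\chi_i$ becomes $\Delta^{n_i}\chi_i$, while $\sum f_j\xi^j$ becomes a nonconstant power series in $\xi$.

This series is a root of $H(\Delta^{n_1}\chi_1,\dots,\Delta^{n_{r+3}}\chi_{r+3},T)$. That polynomial is nonzero modulo $p$, and its coefficients do not involve $\xi$. This is impossible, because a field $K$ is algebraically closed in $K((\xi))$.
\end{proof}

\section{A K3 surface over the ring of integral Fourier series}\label{sec:K3}

Give $u,x,y$ the weights $6,14,21$. Let $\cV$ be the affine space over $\ZZ$ of polynomials
\[
f=y^2+x^3+u^7+(\text{terms of lower weight}).
\]
The coefficient of a monomial of weight $w$ has weight $42-w$. Let $\mathbf G$ be the group of substitutions that add terms of lower weight to $u$, $x$ and $y$. Over $\QQ$, a unique element of $\mathbf G$ brings $f$ to the normal form
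\[
y^2+x^3+x\sum_{i=0}^4t_{28-6i}u^i+u^7+\sum_{i=0}^5t_{42-6i}u^i.
\]
Thus $t_k\in\QQ[\cV]^{\mathbf G}$. We equip the affine surface $X_f=\{f=0\}$ with the form $(2\pi i)^{-2}\operatorname{Res}(dx\,dy\,du/f)$.

We use the following results of Brieskorn and Looijenga \cite{Bri81,Loo84}; see \cite[\S\S3--4]{HU14}. If $X_f$ has at most rational double points, its resolution is an open subset of a K3 surface. If it is smooth, then $H_2(X_f,\ZZ)\cong\II_{2,2}\oplus E_8(-1)$. The period map identifies the normal forms with at most rational double points with the quotient, by $\Gamma_{E_8}$, of the affine cone over the type IV domain. This gives
\[
M_*(\Gamma_{E_8},\CC)=\CC[t_4,\dots,t_{42}].
\]
As usual for K3 surfaces, the singular points of $X_f$ correspond, with their types, to the irreducible components of the root system orthogonal to the period.

Let $V$ be the set of 13 monomials $o=1,\ x,x^2,x^3,\ y,y^2,\ u,\dots,u^7$. We view it as three arms meeting at $o$. Let $V^\circ=V\setminus\{x^3,y^2,u^7\}$. We consider the polynomials
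\begin{equation}\label{eq:slice}
f=\sum_{v\in V}c_v\,v-\epsilon\,xyu.
\end{equation}
Those with $c_{x^3}=c_{y^2}=c_{u^7}=1$ form a subspace $\mathcal S\subset\cV$.

\begin{proposition}\label{prop:K3}
\begin{enumerate}
\item Every $F\in M_*(\Gamma_{E_8},\ZZ)$ lies in $\ZZ[\cV]$.
\item There is a point $\hat f$ of $\mathcal S$ with coordinates in $\ZZ[E_8][[q,\xi]]$ such that $F(\hat f)$ is the Fourier expansion of $F$, for every modular form $F$.
\item For $v=x^iy^ju^k\in V^\circ$, the coordinate $c_v$ of $\hat f$ is $O(\xi^{6-2i-3j-k})$. Modulo $\xi$ we have $\epsilon=1+O(q)$ and $c_{u^6}=q^a(1+O(q))$ for some $a\ge1$.
\end{enumerate}
\end{proposition}

Here $\ZZ[E_8]$ is the group ring spanned by the $\zeta^\ell$. Orders of vanishing as in (3) are the starting point of Sakai's computation of the $t_k$ in \cite{Sak26}. The proposition rests on the integrality of a mirror map. Results of that kind are known for many families \cite{KR08,GHHPS}. We prove the statement we need, following the Cartier operator method of Beukers and Vlasenko \cite{BV21} and taking care of the prime $2$.

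\subsection{Hypergeometric series}
Put $b_v=c_v/\epsilon$, $T_v=v/(xyu)$ and $\sg=\sum b_vT_v$, so that $f=-\epsilon xyu(1-\sg)$. The Newton polytope $\Sigma$ of $\sg$ has $0$ as its only interior lattice point. Let
\[
\LL=\Big\{\ell\in\ZZ^V:\prod T_v^{\ell_v}=1\Big\},\qquad |\ell|=\sum\ell_v.
\]
The group of monomials $b^\ell$ with $\ell\in\LL$ has a basis indexed by $V^\circ$:
\[
s_o=b_xb_yb_u/b_o^2,\qquad s_v=b_{v'}b_{v''}/b_v^2\quad(v\ne o),
\]
where $v'$ and $v''$ are the neighbours of $v$ on its arm.

\emph{If $|\ell|\ge0$ and $\ell$ has at most one negative entry, then $b^\ell$ has nonnegative exponents in this basis.} To see this, consider an arm of length $a$. Let $n_0=|\ell|,n_1,\dots,n_{a-1}$ be the exponents along it, and put $n_a=n_{a+1}=0$. The entries of $\ell$ on the arm are the second differences of this sequence. If they are nonnegative, then $0\le n_j\le(1-j/a)n_0$. If the entry at position $k\ge1$ is negative, we still have $n_j\ge0$ for $j\ge k$. Moreover $\ell_o\ge0$ and the bounds on the other two arms, of lengths $a'$ and $a''$, give
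\[
n_1\ge\Big(\frac1{a'}+\frac1{a''}\Big)n_0\ge\Big(1-\frac1{a-1}\Big)n_0.
\]
By convexity, $n_j\ge0$ for $j<k$ as well.

Write $\CT$ for the constant term in $x,y,u$, and define
\[
\varpi=\CT\frac1{1-\sg},\qquad \varpi_v=\CT\frac{\log(\sg/b_vT_v)}{1-\sg}\quad(v\in V).
\]
The logarithm is expanded in the ratios $b_{v'}/b_v$. For $\kappa\in\ZZ^V$ and $\delta^2=0$, the multinomial theorem gives
\begin{equation}\label{eq:Gamma}
\varpi+\delta\sum_v\kappa_v\varpi_v=\sum_{\ell\in\LL,\ |\ell|\ge0}
\frac{\prod_{j=1}^{|\ell|}(j+\delta|\kappa|)\ \prod_{\ell_v<0}\prod_{j=0}^{-\ell_v-1}(\delta\kappa_v-j)}{\prod_{\ell_v>0}\prod_{j=1}^{\ell_v}(j+\delta\kappa_v)}\,b^\ell.
\end{equation}
Only vectors with at most one negative entry contribute, and the coefficients grow at most exponentially. So $\varpi$ and $\varpi_v$ are convergent power series in $s$, with constant terms $1$ and $0$. For $v\in V^\circ$ write $s_v=b^\kappa$ and put
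\[
Q_v=s_v\exp\Big(\sum_{v'}\kappa_{v'}\varpi_{v'}/\varpi\Big).
\]

\begin{lemma}\label{lem:Dwork}
The series $\exp(\varpi_v/\varpi)$ have integer coefficients. Hence $\ZZ[[Q]]=\ZZ[[s]]$.
\end{lemma}

\begin{proof}
Fix $p$, and let $\sigma$ raise each $b_v$ to its $p$-th power. Write $z=(x,y,u)$, $\varphi=1-\sg$ and $H=1/(\varpi\varphi)=\sum H_mz^m$. We first show that
\begin{equation}\label{eq:Dwork}
H_{p^{e+1}m}\equiv H_{p^em}^\sigma\pmod{p^{e+1}}.
\end{equation}
Let $\Omega$ be the module of $p$-adically convergent sums $\sum_{n\ge1}(n-1)!\,U_n/\varphi^n$, where $U_n$ is any Laurent polynomial over $\ZZ_p[[b]]$ supported in the interior of $n\Sigma$. Let $\Omega_0$ be the kernel of $\CT$ on $\Omega$. Define $\Omega^\sigma$ and $\Omega_0^\sigma$ in the same way from $\varphi^\sigma$. Put $\mathcal C(\sum A_mz^m)=\sum A_{pm}z^m$.

Write $\varphi^p=\varphi^\sigma(z^p)-pK$ and $\mu=\lceil n/p\rceil$. The binomial series gives
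\[
\mathcal C\Big(\frac{(n-1)!\,U_n}{\varphi^n}\Big)=\sum_{j\ge0}\frac{(n-1)!}{(\mu-1)!}\,\frac{p^j}{j!}\cdot\frac{(\mu+j-1)!\ \mathcal C(U_n\varphi^{p\mu-n}K^j)}{(\varphi^\sigma)^{\mu+j}}.
\]
The last fraction lies in $\Omega^\sigma$. The factor in front of it is divisible by $p$ unless $j=0$ and $\mu=1$; this includes $p=2$. Hence $\mathcal C\Omega\subset\ZZ_p[[b]]/\varphi^\sigma+p\Omega^\sigma$. The constant term of $1/\varphi^\sigma$ is a unit, so an element of the right side with zero constant term lies in $p\Omega_0^\sigma$. Therefore $\mathcal C\Omega_0\subset p\Omega_0^\sigma$ and $\mathcal CH-H^\sigma\in p\Omega_0^\sigma$. Applying $\mathcal C^e$ gives \eqref{eq:Dwork}.

Now work with power series in $b_v$ and the ratios $b_{v'}/b_v$. The series $\sg/b_vT_v$ is a product of integral powers of factors $1-\beta z^{-m}$, with $\beta$ a nonconstant monomial. For such a factor put
\[
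E=\CT\big(H\log(1-\beta z^{-m})\big)=-\sum_{n\ge1}H_{nm}\beta^n/n.
\]
By \eqref{eq:Dwork}, $pE-E^\sigma$ has coefficients in $p\ZZ_p$. The Dieudonn\'e--Dwork lemma says that $\exp E$ is then $p$-integral. The lemma follows by taking the product over all factors.
\end{proof}

\subsection{Periods}
Let $\mathcal U$ be the set of $s$ in a small polydisc, with all $s_v\ne0$, for which $X_f$ is smooth. It is connected.

\begin{lemma}\label{lem:periods}
Locally on $\mathcal U$ there are classes $e$ and $\gamma_v$ $(v\in V^\circ)$ in $H_2(X_f,\ZZ)$ with periods
\[
\frac\varpi\epsilon\qquad\text{and}\qquad\frac\varpi\epsilon\cdot\frac{\log Q_v}{2\pi i}.
\]
The class $e$ is primitive and isotropic, and the $\gamma_v$ form a basis of $e^\perp/e$.
\end{lemma}

\begin{proof}
Let all 14 coefficients in \eqref{eq:slice} vary. Differentiation under the integral shows that every period $\Pi$ satisfies the hypergeometric equations \cite{GKZ89}
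\[
\prod_{\ell_v>0}\partial_{c_v}^{\ell_v}\,\Pi=(-\partial_\epsilon)^{|\ell|}\prod_{\ell_v<0}\partial_{c_v}^{-\ell_v}\,\Pi\qquad(\ell\in\LL,\ |\ell|\ge0).
\]
Suppose that $\epsilon\Pi=\sum_{|\ell|\ge0}(A_\ell+B_\ell\log b^\kappa)b^\ell$. The equation for $\ell$ expresses $(A_\ell,B_\ell)$ through $(A_0,B_0)$: the number $B_\ell+\delta A_\ell$ is $B_0+\delta A_0$ times the coefficient in \eqref{eq:Gamma}. So it suffices to find periods with expansions of this shape and the correct constant terms. Each identity then holds on an open subset of $\mathcal U$, and extends by analytic continuation.

Let $v=u^k$ with $1\le k\le6$; the other two arms are treated in the same way. Set all $c_{x^i}$ and $c_{y^j}$ equal to zero. The surface becomes the conic bundle $\epsilon xyu=c_o+\sum c_{u^i}u^i$, with the form $\pm(2\pi i)^{-2}\epsilon^{-1}d\log x\,d\log u$. If the $s_{u^i}$ are small, the right side has roots $u_i\sim-c_{u^{i-1}}/c_{u^i}$ of increasing modulus.

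The vanishing circles of the conics sweep out a torus $e$ over a circle between $u_k$ and $u_{k+1}$. They sweep out a sphere $\gamma$ over an arc joining these roots inside the annulus between them. With suitable orientations,
\[
\epsilon\Pi_e=1,\qquad 2\pi i\,\epsilon\Pi_\gamma=\log(u_k/u_{k+1})=\log s_v+O(s).
\]
When the arguments of the coefficients vary, $\gamma$ changes by $e$ times the winding number of $s_v$. Both cycles persist for small $c_{x^i}$ and $c_{y^j}$. Thus $\epsilon\Pi_e$ and $\epsilon(2\pi i\,\Pi_\gamma-\Pi_e\log s_v)$ are Laurent series with constant terms $1$ and $0$. They are invariant under rescaling $x,y,u,f$, so only monomials $b^\ell$ with $\ell\in\LL$ occur. They are holomorphic in the $c_{x^i}$, so $|\ell|=\sum_ii\,\ell_{x^i}\ge0$.

For $v=o$, keep only $\epsilon,c_o,c_x,c_y,c_u$. Normalize the last four to be $1$, so that $\epsilon=1/s_o$. The surface is the conic bundle
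\[
(x-s_o/u)(y-s_o/u)=(s_o/u)(1+u+s_o/u).
\]
Its singular fibres lie at $u\sim-s_o$ and $u\sim-1$, and the same construction applies. It remains to exclude negative powers of $s_o$. A Taylor coefficient of $\epsilon\Pi$ in the nine omitted coefficients is a derivative in $c_o$ of the integral of a monomial in $x,y,u$ against $\epsilon$ times the form. As $s_o\to0$, with $c_o$ near $1$, we can keep $x,y,u$ bounded on the cycles, and the total mass of $\epsilon$ times the form is $O(|\log s_o|)$. By Cauchy's estimate the Taylor coefficient is $O(|\log s_o|)$, as required.

The period map of our family is dominant; see the start of the next subsection. So a class is determined by its period function. For small positive $b$, the torus $|x|=|y|=|u|=1$ in $\CC^3\setminus X_f$ has period $\pm\varpi/\epsilon$, and is therefore the tube over $\pm e$. It meets the closed submanifold $\{x,y,u>0,\ \sg<1\}$ transversally in one point. Hence $e$ is primitive.

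The monodromy around $s_v=0$ adds $e$ to $\gamma_v$, and fixes $e$ and the other $\gamma_{v'}$. Since it is an isometry, $(e,e)=(e,\gamma_v)=0$. So the ten independent classes $\gamma_v$ span $e^\perp/e$ over $\QQ$. If $\gamma\equiv\sum n_v(\gamma)\gamma_v$ is an integral class, this monodromy adds $n_v(\gamma)e$ to it. Hence $n_v(\gamma)\in\ZZ$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:K3}}
Let $f_0=y^2+x^3+u^7-xyu$. The Lie algebra of $\mathbf G$ moves $f_0$ in the directions
\[
7u^6-xy,\qquad 2xyu^i-x^2u^{i+1}\ (i\le1),\qquad 3x^2u^i-yu^{i+1}\ (i\le2),\qquad 2yu^i-xu^{i+1}\ (i\le3).
\]
These are triangular, with unit diagonal, with respect to the ten monomials missing from $\mathcal S$. So $\mathbf G\times\mathcal S\to\cV$ is an isomorphism on completions over $\ZZ$ at $(1,f_0)$. Consequently a $\mathbf G$-invariant polynomial is integral if its restriction to $\mathcal S$ is. Moreover the $t_k$ are local coordinates on $\mathcal S$ at $f_0$ over $\QQ$.

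Take $f\in\mathcal S$ with $\epsilon=1$. Let $v=x^iy^ju^k\in V^\circ$, and let $w$ be the weight of $c_v$. Then $c_v=b^\ell$, where $\ell\in\LL$ has entry $1$ at $v$ and entries $\frac{w-i}3,\frac{w-j}2,\frac{w-k}7$ at $x^3,y^2,u^7$. So the $c_v$ are multiplicatively independent monomials in $s$ with nonnegative exponents. The exponent of $s_{u^6}$ in $c_v$ is $\frac{w-k}7=6-2i-3j-k$.

All primitive isotropic vectors are equivalent under $\Gamma_{E_8}$, so we may compute Fourier expansions at $e$. Let $F$ have weight $k$ and Fourier coefficients $a(\gamma)$, supported on the closed positive cone $C$ in $e^\perp/e$. Lemma \ref{lem:periods} gives
\[
\varpi^kF(f)=\sum_{\gamma\in C}a(\gamma)\prod_vQ_v^{n_v(\gamma)}.
\]
Each $n_v$ is nonnegative on $C$, because $-\sum n_v\log|Q_v|$ is so for all $s\in\mathcal U$. If the $a(\gamma)$ are integers, then $F(f)\in\ZZ[[s]]$ by Lemma \ref{lem:Dwork}. This proves (1).

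Define $\hat f$ by multiplying each coordinate of $f$ of weight $w$ by $\varpi^w$. Its coordinates lie in $\ZZ[[Q]]$, and $F(\hat f)$ is the Fourier series of $F$. The coordinates are power series in the $t_k(\hat f)-t_k(f_0)$, so they are supported on $C$.

The primitive linear form $n_{u^6}$ is nonnegative on $C$. It vanishes on the leading exponent of $c_{u^6}$, which is a nonzero vector of $C$. So it is given by a primitive isotropic vector. Such vectors form a single orbit in $\II_{1,1}\oplus E_8(-1)$, and we may choose coordinates in which $n_{u^6}$ is the exponent of $\xi$. Now (2) and (3) follow. \qed

\section{Integral lifts related to root systems}\label{sec:cases}

We extend every lift over $\QQ$ to a map $\widehat J\to\widehat M$ that fixes $a_1,a_2,a_3$. The images of the generators of $\cP$ depend on $\rst$ through the same substitution as the generators themselves. So it suffices to check that all of them are integral at $\mathsf r=\mathsf s=\mathsf t=0$. There $X=x+\frac1{12}$ and $Y=y+\frac x2$.

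We also use that $\Delta\phi$ is holomorphic for each weak Jacobi form $\phi$ of index $1$, since every class in $L^\vee/L$ contains a vector of norm at most $2$.

\subsection{The cases $A_n$, $B_n$, $G_2$ and $C_3$}\label{sub:A}
We begin with $A_7$. View $E_7$ as the complement of a root $\alpha$ in $E_8$, and put
\begin{equation}\label{eq:theta}
\theta_4=\sum_{v\in E_8}q^{(v,v)/2}\zeta^v,\qquad \theta_6=E_2\theta_4-6\sum_{v\in E_8}(v,\alpha)^2q^{(v,v)/2}\zeta^v.
\end{equation}
These are holomorphic Jacobi forms for $E_7$ of index $1$ and weights $4$ and $6$. The second arises from the first by applying the Serre derivative to its theta decomposition. Pairing $v$ with its reflection in $\alpha$ shows that $\theta_4\equiv\theta_6\pmod{12}$. We regard both as forms for the sublattice $A_7\subset E_7$, and set
\[
\Lambda E_4=240\Grit(\theta_4)=1+240\,\Sigma_4,\qquad \Lambda E_6=-504\Grit(\theta_6)=1-504\,\Sigma_6.
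\]
Then $\Lambda a_4=-5\Sigma_4$ and $\Lambda a_6=-(5\Sigma_4+7\Sigma_6)/12$. Both are integral by \eqref{eq:Grit}, because $12$ divides $5d^3+7d^5$.

The additive lifts $G_s=\Grit(\Delta\phi_s)$ need a correction. Put
\[
N(\phi,E_4)=-\phi_8^2X^2+\phi_8\phi_7Y+\big(\phi_8\phi_6+\tfrac32\phi_7^2\big)X-\tfrac12\phi_8\phi_4+\tfrac12\phi_6^2+\tfrac1{32}E_4\phi_8^2.
\]
With a constant $c\in\QQ$ to be chosen below, we define $\Lambda$ by
\begin{equation}\label{eq:A7}
\sum_s(\Lambda\phi_s)X_s=\sum_sG_sX_s-N(G,\Lambda E_4)+c\,G_8^3.
\end{equation}

We claim that the coefficient of $q^2\xi^2$ in \eqref{eq:A7} is an integral polynomial in $x$ and $y$. In this computation $P$, $p_s$ and $\phi_s$ stand for their $q^0$-terms, and a prime denotes the substitution $\zeta\mapsto\zeta^2$. Congruences without a modulus are taken modulo integral polynomials.

The term $d=1$ of \eqref{eq:Grit} is integral. The term $d=2$ is $2^{11}P'$, evaluated at $(X/4,Y/8)$. This replaces $x$ by $(4x-1)/16$ and $y$ by $(4y-2x+1)/32$. So the term is congruent to
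\begin{equation}\label{eq:bad}
\tfrac12(p_8'+p_7')x+\tfrac1{32}p_8'+\tfrac14p_7'+\tfrac12p_6'.
\end{equation}
In the coordinate $v=(1+\rho)/(1-\rho)$ we have $x=(v^2-1)/4$ and $Y=xv/2$. The product formula for $P$ gives $P'((v+v^{-1})/2)=P(v)P(v^{-1})$. Comparing the coefficients of $v^8$ and $v^7$, we obtain
\[
p_8'\equiv p_8(p_8+2p_7-4p_6-8p_5+16p_4)\pmod{32},\qquad p_7'\equiv p_7^2+2p_7p_6+2p_8p_5\pmod4.
\]
Also $p_6'\equiv p_6^2\pmod2$. Hence \eqref{eq:bad} is congruent to
\begin{equation}\label{eq:bad2}
\tfrac12(p_8^2+p_7^2)x+p_8\big(\tfrac1{32}p_8+\tfrac1{16}p_7-\tfrac18p_6+\tfrac14p_5+\tfrac12p_4\big)+\tfrac14p_7^2+\tfrac12p_7p_6+\tfrac12p_6^2.
\end{equation}
On the other hand $\phi_8=p_8$, $\phi_7=p_7$ and
\[
\phi_6=p_6-\tfrac12p_7-\tfrac13p_8,\qquad \phi_4=p_4-\tfrac12p_5-\tfrac14p_6+\tfrac18p_7+\tfrac1{24}p_8.
\]
Substitution shows that $N(\phi,1)$ is also congruent to \eqref{eq:bad2}. This proves the claim.

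We now apply Lemma \ref{lem:step} to $\Lambda p_s$, which has weight $12-s$. A nonzero element of $\widehat J$ of index $m$ has total weight at least $4m$, with equality only for multiples of $\phi_8^m$. The coefficients of $\xi^0$ and $\xi^1$ are $0$ and $\Delta p_s$. For $m=2$ the claim allows $\chi\in\Delta\widehat J$, so $\chi=0$. For $m=3$ we have $\chi=0$ unless $s=0$. In that case $\chi$ is a multiple of $\phi_8^3$, which we cancel by the choice of $c$. For $m\ge4$ we again have $\chi=0$. Thus $\Lambda(\cP)$ is integral, and $\Lambda$ is a lift over $\ZZ$ by Proposition \ref{prop:Jacobi}.

The systems $A_n$ and $B_n$ are obtained from $A_7$ by setting some $z_i$ equal to zero, and by pairing the others in type $B$. The restriction map on $\cP$ is onto. Its kernel over $\QQ$ is generated by those $\phi_s$ that restrict to zero. By \eqref{eq:A7}, the corresponding forms $\Lambda\phi_s$ also restrict to zero. So $\Lambda$ descends to a lift over $\ZZ$. Finally, the rings for $G_2$ and $C_3$ are the even weight subrings of those for $A_2$ and $A_3$.

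\subsection{The cases $C_6$, $C_7$, $C_8$, $D_7$ and $D_8$}\label{sub:C}
Let $S=\ZZ[\frac12]$ and $R=C_n$ with $6\le n\le8$. Jacobi forms of positive index have total weight at least $8$. So $\Lambda E_4$ and $\Lambda E_6$ are uniquely determined, and $\Lambda a_4$, $\Lambda a_6$ are $S$-integral by Lemma \ref{lem:step}.

Put $\Lambda h_s=\Grit(\Delta h_s)$. The $d$-th term of \eqref{eq:Grit} multiplies by $d^{11}$ and replaces $x$ by
\[
x'=\frac{12x+1-d^2}{12d^2}.
\]
Since $d^3x'\in S[x]$ and $\deg h=2$, the $\Lambda\hat h_s$ are $S$-integral.

Put $\Lambda g_n=(-1)^n\Grit(\Delta\psi)^2$. We choose the $\Lambda g_s$ for $s=n-1,\dots,3$ in turn. Start with any rational modular form with the correct leading term \cite[Corollary 4.3]{WW20}, and apply Lemma \ref{lem:step} to $\Lambda\hat g_s$ for $m=3,4,\dots$. If the resulting $\chi$ lies in $\chi_0+\cP$ with $\chi_0\in J$, we subtract from $\Lambda g_s$ a modular form with leading term $\Delta^m\chi_0\xi^m$. This makes the coefficient of $\xi^m$ integral. Only finitely many corrections occur.

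The total weight of $\chi$ is $24-2s$. Monomials of index at least $3$ have total weight at least $18$, with two exceptions when $n=8$. These are $\mu=h_2g_8$ and $\mu=g_8^2$, of total weight $16$. So $\chi\in J$ unless $n=8$ and $s=3$. In that case
\[
\chi\in J+(c\,b_2+c'a_1^2)\mu,\qquad c,c'\in\QQ.
\]
The $\Lambda\hat g_s$ with $s>3$ are $S$-integral. Hence $\Lambda\hat g_3$ differs from its value at $\mathsf r=\mathsf s=\mathsf t=0$ by an $S$-integral series, and the same holds for $\chi$. Since $b_2=1+12\mathsf r$ and $a_1=1+2\mathsf s$, we obtain $3c\in S$ and $c'\in S$. But $\hat g_7=g_7+\frac23b_2g_8$, so $\frac13b_2\mu\in J+\cP$. Thus $\chi\in J+\cP$ here too.

This gives a lift over $\ZZ[\frac12]$ for $C_n$. It extends to $D_n$ by $\Lambda\psi=\Grit(\Delta\psi)$.

Conversely, let $\Lambda$ be a lift over any $S$ for one of the five systems. Each of their Weyl groups induces $W(C_6)$ on the sublattice $D_6$. So $\Lambda E_4$ and $\Lambda E_6$ restrict to the unique forms for $\Gamma_{C_6}$ of weights $4$ and $6$ with constant term $1$. Write $D_6$ as the complement of orthogonal roots $\alpha_1,\alpha_2\in E_8$. The two forms are $240\Grit(\theta_4)$ and $-504\Grit(\bar\theta_6)$, where $\bar\theta_6$ is the average of the forms $\theta_6$ in \eqref{eq:theta} for $\alpha_1$ and $\alpha_2$.

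Let $\ell\in D_6^\vee$ have norm $\frac32$. The coefficient of $q\zeta^\ell$ is $2$ in $\theta_4$ and $\frac12(-10+2)=-4$ in $\bar\theta_6$. Therefore the coefficient of $q\zeta^\ell\xi$ in the restriction of $\Lambda\Delta=((\Lambda E_4)^3-(\Lambda E_6)^2)/1728$ is
\[
\frac{720\cdot2-1008\cdot4}{1728}=-\frac32.
\]
Hence $2\in S^\times$. This proves Theorem \ref{th:main}(2).

\subsection{The cases $E_7$ and $D_6$}\label{sub:E7}
Here $L$ is the complement in $E_8$ of $d=1$ or $d=2$ orthogonal roots. Put $\pi=u$ if $d=1$, and $\pi=u(u-\delta)$ if $d=2$. Let $\cV_d$ be the affine space over $\ZZ$ that parametrizes
\begin{equation}\label{eq:Vd}
y^2+(P_1x+\pi P_3)y+x^3+P_2x^2+\pi P_4x+\pi^2(u^{7-2d}+P_6),
\end{equation}
where $P_1,P_2,P_3,P_4,P_6$ are polynomials in $u$ of degrees at most $1,\,2,\,3-d,\,4-d,\,6-2d$. It maps to $\cV$. We give $u,x,y$ the \emph{indices} $1,2,3$, and $\delta$ the index $1$. The other parameters get the indices which make \eqref{eq:Vd}, without the term $\pi^2u^{7-2d}$, homogeneous of index $6$.

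Over $\ZZ[\frac16]$ we complete the square and translate $x$ by a multiple of $\pi$. This gives a normal form with $P_1=P_3=0$ and $\deg P_2<d$. Its $r+3$ parameters $\alpha_j\in\ZZ[\frac16][\cV_d]$ are bihomogeneous. Their weights, listed by index, are
\[
\begin{array}{c|ccccc}
\text{index}&0&1&2&3&4\\\hline
E_7&4,6&10,12&14,16,18&22,24&30\\
D_6&4,6&6,8,10,12&14,16,18&&
\end{array}
\]
These are the total weights and indices of the generators of $J$.

We need one observation for $d=2$. Suppose that a polynomial with the monomials of $\cV$, monic in $y^2$ and $x^3$, is defined over a normal domain. Suppose that it has singular points $(0,0,0)$ and $(x_1,y_1,\delta)$ over that domain, with $\delta\ne0$. \emph{Then $\lambda=x_1/\delta$ and $\lambda'=y_1/\delta$ lie in the domain.} Indeed, $f(\lambda u,\lambda'u,u)$ is divisible by $\pi^2$. The coefficients of $u^3$ and $u^2$ in the remainder give two equations for $(\lambda,\lambda')$. Their leading forms are $\lambda^3$ and $\lambda'^2+\lambda(\cdots)$, so $\lambda$ and $\lambda'$ are integral. The shear $x\mapsto x+\lambda u$, $y\mapsto y+\lambda'u$ then produces the shape \eqref{eq:Vd}, up to the coefficient of $u^7$.

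\smallskip
\emph{Step 1: the $\alpha_j$ generate $M$.} For $d=1$, a normal form is the same as a point $t$ together with a singular point of its surface. The general member has only one singular point, by Bertini's theorem, and the fibre over $t=0$ is a point. So $\QQ[\alpha]$ is the normalization of the coordinate ring of the discriminant. The cone for $E_7$ dominates the discriminant, and $M$ is normal. This gives a graded embedding $\QQ[\alpha]\to M$.

For $d=2$, a general point of the cone gives a surface with two nodes, one for each root. Their coordinates are modular forms, by restriction from the two copies of $E_7$. They have different $u$-coordinates, because a Weierstrass cubic has at most one singular point. By the observation, the $\alpha_j$ are modular forms. They are algebraically independent, since the restrictions of the $t_k$ are polynomials in them.

In both cases the weights agree with those of the free generators of $M$, so $M=\QQ[\alpha]$.

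\smallskip
\emph{Step 2: an integral point of $\cV_d$.} Let $\cR$ be the normal domain $\ZZ[L^\vee]((q))[[\xi]]$. Restrict $\hat f$ to $L$. By Proposition \ref{prop:K3}(3),
\[
f'=\xi^{-6}\hat f(\xi^2x,\xi^3y,\xi u)=\xi u^7+f_6+(\text{terms of index}<6)
\]
has coefficients in $\cR$. Here $f_6=y^2-\epsilon xyu+x^3+c_{u^6}u^6$. Its discriminant $c_{u^6}(\epsilon^6-432c_{u^6})$ is a unit of $\cR$.

The singular points from Step 1 are defined over the fraction field of $\cR$. They are zeros of
\[
f'_x,\qquad f'_y,\qquad 7f'-2xf'_x-3yf'_y-uf'_u.
\]
The leading forms of these polynomials are $\partial_xf_6$, $\partial_yf_6$ and $f_6$. Over any residue field of $\cR$, their only common zero is the origin. So the coordinates of the singular points are integral over $\cR$, and hence lie in $\cR$.

Translate the first point to the origin, apply the shear if $d=2$, and undo the scaling by $\xi$. We obtain a point of $\cV_d(\cR)$ whose coordinates of index $m$ lie in $\xi^m\cR$. At this point $\alpha_j$ takes the value of its Fourier expansion.

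In particular, a generator $\alpha_j$ of index $m$ is $O(\xi^m)$. So the filtration of $M$ by index is contained in the filtration by order in $\xi$. Their dimensions agree by \cite[Corollary 4.3]{WW20}, and the two filtrations coincide. Thus the leading terms of the $\alpha_j$ give free generators of $J$, and sending these to the $\alpha_j$ defines a lift $\Lambda$ over $\QQ$. The ring
\[
\mathcal T=\QQ[\alpha]\cap\ZZ[\cV_d]
\]
is bigraded, and evaluation at our point shows that $\mathcal T\subset M_*(\Gamma_R,\ZZ)$.

\smallskip
\emph{Step 3: the bihomogeneous elements of $\Lambda^{-1}\mathcal T$ form a full set.} The invariant $c_4$ and the discriminant of the cubic given by the parameters of index $0$ lie in $\mathcal T$. They give two forms of index $0$, with lowest terms $1$ and $q^a$.

If $F\in M_k(\Gamma_{E_8},\ZZ)$, then $F|_L\in\mathcal T$ by Proposition \ref{prop:K3}(1). So the Jacobi form given by the leading term of $F|_L$ lies in $\Lambda^{-1}\mathcal T$. We apply this to Borcherds products. For each $n\ge1$ there is a weakly holomorphic form $q^{-n}+O(1)$ of weight $-4$ with integer coefficients. By \cite[Theorem 10.1]{Bor95}, a power of its product is a holomorphic form for $\Gamma_{E_8}$ with integer coefficients. Its lowest term, first in $\xi$ and then in $q$, is a monomial times a positive power of
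\[
\prod_{\ell\in E_8/\pm1,\ (\ell,\ell)=2n}(1-\zeta^\ell).
\]
Take $n=3N^2$. This is not a sum of two squares, so no such $\ell$ is orthogonal to $L$. The coefficient $\Theta_N\in\ZZ[L^\vee]$ of the restricted lowest term is therefore nonzero modulo every prime. Let $m_N>0$ be the index of the corresponding Jacobi form.

It suffices to show that $\FF_p(L^\vee)$ is algebraic over the field $K$ generated by the ratios $\Theta_N^{m_1}/\Theta_1^{m_N}$. Every $\Theta_N$ is a unit in the finitely generated $K$-algebra $K[\zeta^{\pm1},\Theta_1^{-1}]$. For $\ell\in E_8$ of norm $6$, all the elements $1-\zeta^{N\ell}$ are then units. So the function $\zeta^\ell$ omits infinitely many values on this $K$-variety, and must be algebraic over $K$. The vectors of norm $6$ span $E_8\otimes\QQ$, which proves the assertion.

By Lemma \ref{lem:rigid}, $\Lambda$ is a lift over $\ZZ$. We also obtain
\begin{equation}\label{eq:T}
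M_*(\Gamma_R,\ZZ)=\QQ[\alpha]\cap\ZZ[\cV_d].
\end{equation}
Indeed, $\mathcal T/p$ is a domain of transcendence degree at most $r+3$, and its image in $M_*(\Gamma_R,\ZZ)/p$ has transcendence degree $r+3$. So the map is injective for every $p$.

\subsection{The cases $E_6$, $F_4$, $C_4$, $C_5$, $D_4$ and $D_5$}\label{sub:rest}
Here $L\subset E_7$, and $W(R)$ is induced by elements of $W(E_7)$. By \eqref{eq:table}, a nonzero modular form for $\Gamma_R$ that is $O(\xi^{m+1})$ has weight at least $7(m+1)$. The generators of index $m$, for $R$ and for $E_7$, have total weight at most $6(m+1)$. So there is a unique lift $\Lambda$ over $\QQ$ for $R$, and it commutes with restriction from $E_7$. By Lemma \ref{lem:rigid}, it remains to show that the restrictions of the integral Jacobi forms for $E_7$ form a full set.

Let $E_{4,1}=1+O(q)$ be the integral Jacobi Eisenstein series of \cite{EZ85}. Consider the product
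\[
\prod_{\alpha>0}\Big(E_{4,1}\big((\alpha,\mathfrak z)\big)+\theta\big((\alpha,\mathfrak z)\big)^2\,T\Big)
\]
over the positive roots of $E_7$. Its coefficients in $T$ are integral Weyl invariant weak Jacobi forms of one positive index. Their $q^0$-terms are $1$ and the elementary symmetric functions of the $\zeta^\alpha-2+\zeta^{-\alpha}$. The ring $\ZZ[L^\vee]$ is integral over the restrictions of these functions. So these forms, together with $E_4$ and $\Delta$, restrict to a full set. This completes the proof of Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:free}}
For sufficiency, we show that $J_R(\ZZ[\frac16])$ is free. For the classical types, put $a_1=a_2=a_3=0$ in Proposition \ref{prop:Jacobi}. The ring for $G_2$ is the even part of the ring for $A_2$. For $E_7$ we use \eqref{eq:T}.

For $F_4$ and $E_6$ it suffices to find $r+3$ forms over $\ZZ[\frac16]$ with the correct bidegrees that are algebraically independent modulo every $p\ge5$. Label the generators for $E_7$ by their total weights. By \S\ref{sub:rest}, their restrictions have transcendence degree $r+3$ modulo $p$. For $F_4$, the forms $\alpha_{14},\alpha_{22},\alpha_{30}$ restrict to zero by \eqref{eq:table}, and we take the other seven.

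For $E_6$, let $\beta$ and $\beta'$ be primitive integral Jacobi forms of weights $-5,-9$ and indices $1,2$. By \eqref{eq:table}, $\alpha_{14}$ and $\alpha_{22}$ restrict to multiples of $\beta^2$ and $\beta\beta'$. They do not both vanish, in view of the transcendence degree. The singular point now has type $A_2$, so $\alpha_{22}^2=4\alpha_{14}\alpha_{30}$. Hence $\alpha_{30}$ restricts to a multiple of $\beta'^2$. All three multiples lie in $\ZZ[\frac16]$ by primitivity. We take $\beta$, $\beta'$ and the other seven restrictions.

For necessity, note that for each $R$ there is an invariant holomorphic Jacobi form $\Theta$ of weight $4$ and index $1$, with constant term $1$ and coefficients in $\frac12\ZZ$. For $E_7$ we take $\theta_4$. For $C_8$ we average the theta functions of the two even unimodular overlattices of $D_8$. The other cases follow by restriction. The forms
\[
F=240\Grit(\Theta),\qquad F'=-264\Grit(E_6\Theta)
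\]
have weights $4$ and $10$, and are congruent to $1$ modulo $6$. Suppose that $M_*(\Gamma_R,S)$ is free and that $6$ lies in a maximal ideal $\mathfrak m\subset S$. Then $F^5=F'^2\ne0$ in the polynomial ring $M_*(\Gamma_R,S)\otimes S/\mathfrak m$. By normality this ring contains $F'/F^2$, which has weight $2$. But there are no nonzero modular forms of weight $2$. \qed

\medskip
We close with two remarks.

\begin{remark}
For types $A$ and $B$, Theorem \ref{th:main} and Proposition \ref{prop:Jacobi} describe the integral ring by classical invariant theory. For example, if $2\le n\le8$, then $M_*(\Gamma_{A_{n-1}},\ZZ)$ is isomorphic to the subring of
\[
\ZZ[a_1,a_2,a_3,a_4,a_6,p_0,p_2,\dots,p_n]
\]
formed by the joint invariants of a Weierstrass cubic and the polynomial $\sum p_sx_s$ under $x\mapsto x+\mathsf r$, $y\mapsto y+\mathsf sx+\mathsf t$. Formula \eqref{eq:T} is the corresponding description for $E_7$ and $D_6$.
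\end{remark}

\begin{remark}
For the five systems in Theorem \ref{th:main}(2), we have not determined the ring at the prime $2$. The obstruction in \S\ref{sub:C} excludes a lift that respects products. It leaves open whether each individual integral Jacobi form gives the leading term of some integral modular form.
\end{remark}

\end{document}
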